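\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Normality and normalization of group-based models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the group-based model of every abelian group of order at most five is projectively normal on every tree. This settles the conjecture of Dinu and Vodi\v{c}ka for all finite abelian groups except $\Z_7$. For an arbitrary finite abelian group $G$, we show that the normalization of the model on a claw tree has generators of degree at most $2|G|^3$ and relations of degree at most $4|G|^4$, whatever the number of leaves. On a tree with $\nu$ inner vertices the generators have degree at most $2|G|^3\nu$. Polynomial growth in $|G|$ and linear growth in $\nu$ both occur.
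\end{abstract}

\maketitle

\section{Introduction}
A group-based model describes mutations along a tree $\mathcal T$. The states form a finite abelian group $G$, and the probability of a mutation depends only on the difference of the two states. The closure of the set of distributions on the leaves is a projective variety $X_{G,\mathcal T}$. In Fourier coordinates it is parametrized by monomials, so it is encoded by a lattice polytope \cite{HP,SS}.

Most of toric geometry applies to $X_{G,\mathcal T}$ only when this variety is normal. Projective normality on all trees is known for $\Z_2$, for $\Z_3$, and for the Kimura 3-parameter group $\Z_2\times\Z_2$ \cite{BW,Vod,DV1}. It can fail for other groups \cite{DBM}. Dinu and Vodi\v{c}ka \cite{DV2} showed that the only further candidates are $\Z_4$, $\Z_5$ and $\Z_7$. They checked these groups by computer for vertices of valency three and four, and conjectured normality on all trees.

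This leaves two questions: which models are normal, and how complicated is the normalization of the others? Our results are the following.
\begin{itemize}
\item The models of $\Z_4$ and $\Z_5$ are projectively normal on every tree. Hence, if $G\not\cong\Z_7$ and $\mathcal T$ is not a path, then $X_{G,\mathcal T}$ is projectively normal if and only if $|G|\le5$ (Theorem \ref{small}). Our proof of normality uses neither a computer nor a facet description.
\item For every $G$ and every claw tree, the normalization of the coordinate ring has generators of degree at most $2|G|^3$ and relations of degree at most $4|G|^4$ (Theorem \ref{claw}). The general bounds for lattice polytopes \cite{BGT} grow with the dimension, and so with the number of leaves. Sturmfels and Sullivant \cite{SS} conjectured the bound $|G|$ for the equations of the model itself, and Micha{\l}ek and Ventura \cite{MV} proved that some finite bound exists. Theorem \ref{claw} gives a polynomial bound for the normalization.
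\item On a tree with $\nu$ inner vertices, of any valencies, the normalization is generated in degree at most $2|G|^3\nu$. Already for trivalent trees, a positive power of $|G|$ and a factor linear in $\nu$ are each necessary (Theorem \ref{trees}).
\end{itemize}
We do not decide the case of $\Z_7$, so we fall short of the full conjecture by one group. For this group we only reduce the question to a single, very large, polytope (Corollary \ref{seven}).

We rely on the following earlier results and ideas.
\begin{itemize}
\item \emph{Gluing.} The polytope of a tree is a fiber product of polytopes of claw trees \cite{Sul}, and normality passes from claw trees to all trees \cite[Lemma 5.1]{Mic}.
\item \emph{Subadditive functions.} Our inequalities come from Gomory's group polyhedra \cite{Gom}. Inequalities of this kind are studied for parity-check codes in \cite{RH}.
\item \emph{Exchanges.} Exchanging a zero-sum set of differences between two rows is the quadratic move of \cite{MV}. Working with tables in which all but two rows are correct goes back to M.~Hall \cite{Hall}.
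\item \emph{Cubic graphs.} Our lower bounds start from the construction of non-decomposable points from edge-colored cubic graphs in \cite{DV2}.
\end{itemize}

\section{The polytope of a group-based model}
Let $G$ be a nontrivial finite abelian group and let $n\ge3$. Elements of $G^n$ are called \emph{rows}, and their positions are called \emph{columns}. A \emph{flow} is a row with sum $0$. The coordinates of $x\in\R^{n|G|}$ are indexed by the \emph{entries} $e=(j,g)$, where $1\le j\le n$ and $g\in G$. We write them as $x_e$ or $x^j_g$. A row $r$ contains the entries $(j,r_j)$, and $[r]$ denotes their indicator vector.

\begin{defin}
The polytope $P_n$ of the claw tree with $n$ leaves is the convex hull of the points $[v]$, where $v$ is a flow. These points generate a cone $C_n$ and a lattice $L_n$.
\end{defin}

The lattice $L_n$ consists of the integer vectors such that $\sum_gx^j_g$ does not depend on $j$ and $\sum_{j,g}x_g^j\,g=0$ in $G$; see \cite{Vod,DV2}. The common column sum is the \emph{degree} of $x$. A point is \emph{decomposable} if it is a sum of vertices of $P_n$. A \emph{hole} is a point of $C_n\cap L_n$ that is not decomposable. The polytope is \emph{normal} if there are no holes.

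The normalization of the coordinate ring of the model is the semigroup algebra of $C_n\cap L_n$. Its minimal generators correspond to the \emph{Hilbert basis}, the set of irreducible elements of this semigroup.

For a general tree we assume that inner vertices have valency at least three, and we orient the edges. A flow assigns elements of $G$ to the edges so that the signed sum at each inner vertex is $0$. There is one block of coordinates for each edge. By the fiber product description, a point lies in the cone, or in the lattice, exactly when its restriction to each inner vertex does.

\section{Symmetries of $P_n$}
We use three changes of coordinates.
\begin{itemize}
\item We may permute the columns.
\item We may apply an automorphism of $G$ to all columns.
\item We may add a fixed row $c$ to all rows. If $c$ is a flow, this preserves $P_n$. In general the flows become the rows with sum $\sigma=\sum_jc_j$, and we keep calling them flows.
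\end{itemize}
All three preserve holes. Unless we say otherwise, $\sigma=0$.

\section{Preliminary results}
\begin{defin}
A \emph{configuration} of a point $x\in L_n$ is an expression
$$x=[R]+[S]+[T_1]+\dots+[T_{k-2}],$$
where $R,S$ are rows and the $T_i$ are flows. Its \emph{width} is the number of columns in which $R$ and $S$ differ. The pair $R,S$ is \emph{bad} if no flow $v$ has $v_j\in\{R_j,S_j\}$ for all $j$.
\end{defin}

We may swap $R_j$ and $S_j$ in any column. In a configuration of a hole the pair is bad, because if it contained a flow, the remaining entries would also form a flow.

\begin{lem}\label{conf}
If some $P_n$ has a hole, then some $P_{n'}$ has a hole that admits a configuration.
\end{lem}
\begin{proof}
Let $x$ be a hole of degree $k$. For $a\in G$, form $x(a)$ by appending two columns with the multisets $\{a,0,\dots,0\}$ and $\{-a,0,\dots,0\}$. This is a lattice point. It lies in the cone: in a representation of $x$, extend each flow by $(a,-a)$ with $1/k$ of its weight and by $(0,0)$ with the rest.

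Write $x=[r_1]+\dots+[r_k]$ with arbitrary rows. Appending $k-1$ suitable pairs of columns gives a decomposable point, since we can correct the sum of $r_i$ by an element $a_i$ and put $-a_i$ into $r_k$. So at some stage we have a hole $y$ such that $y(a)$ is decomposable. Deleting the last two columns from a decomposition changes the sums of at most two rows.
\end{proof}

The next lemma is our way of showing that a point is outside the cone.

\begin{lem}\label{ineq}
Let $\pi:G\to\R$ be subadditive with $\pi(0)=0$. Let $c$ be a row and put $\delta=\sigma-\sum_jc_j$. Every flow $T$ satisfies
\begin{equation}\label{gom}
\sum_j\pi(T_j-c_j)\ge\pi(\delta).
\end{equation}
Suppose that, in a configuration of a hole, the left sides for $R$ and $S$ add up to less than $2\pi(\delta)$. Then \eqref{gom} is strict for one of the flows of the configuration.
\end{lem}
\begin{proof}
The first claim is subadditivity. It gives a linear inequality valid on $C_n$, which the hole would violate if every $T_i$ gave equality.
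\end{proof}

We call the left side of \eqref{gom} the \emph{cost}, and we call a flow \emph{tight} if it gives equality. For $G=\Z_N$ and $0<s<N$ put
$$\pi_s(t)=\min\{(N-s)t,\ s(N-t)\},\qquad 0\le t<N.$$
This is the least price of reaching $t$ by steps $+1$ of price $N-s$ and steps $-1$ of price $s$. Hence it is subadditive.

We use the Cauchy--Davenport inequality $|A+B|\ge\min\{p,|A|+|B|-1\}$ in $\Z_p$. A sequence is \emph{zero-sum free} if no nonempty subsequence has sum $0$. The zero-sum free sequences of length at least three are $(1,1,1)$ and $(3,3,3)$ in $\Z_4$. In $\Z_5$ they are $(a,a,a)$, $(a,a,2a)$ and $(a,a,a,a)$ with $a\ne0$.

\section{The proof of normality}
\subsection{Idea of the proof}
Throughout this section $x$ is a hole that admits a configuration. If $T$ is one of its flows, we may build a new flow from the entries of $R$, $S$ and $T$. The unused entries form a new pair, which must again be bad. Small groups have few bad pairs, so few flows $T$ are possible. Lemma \ref{ineq} then forces certain flows to be present, and with their help we decompose $x$.

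\subsection{Cube configurations}
Let $G=\Z_N$ and $m=N-2$. A \emph{cube configuration} is one in which, after a change of coordinates,
$$S=(0,\dots,0),\qquad R=(\underbrace{1,\dots,1}_{m},0,\dots,0).$$
As the pair is bad, flows have sum $\sigma=-1$ in these coordinates.

A flow is \emph{upper} if it lifts to an integer vector $\ge S$ with sum $N-1$. It is \emph{lower} if it lifts to an integer vector $\le R$ with sum $-1$. The reflection $r\mapsto R-r$ interchanges the two notions. An entry $T_j$ is \emph{outer} if $T_j\notin\{R_j,S_j\}$.

Suppose $T$ has $o\ge1$ outer entries, and its representatives in $\{0,\dots,N-1\}$ have sum $N-1+Nh$. Subtracting $N$ from the outer entries gives the largest lift $\le R$. Hence $0\le h\le o-1$, and $T$ is upper exactly when $h=0$ and lower exactly when $h=o-1$. In particular, a flow with one outer entry is both, and a flow that is neither has at least three.

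\begin{prop}\label{cube}
Every cube configuration of a hole contains a flow that is neither upper nor lower.
\end{prop}
\begin{proof}
Suppose not. For $A\subseteq\{1,\dots,m\}$ let $c$ be its indicator row, and use \eqref{gom} with $\pi=\pi_s$, where $s=N-1-|A|$. The pair has total cost at most
$$|A|s+(m-|A|)(N-s)=2s(N-s)-N<2\pi_s(s).$$
An upper flow with no $0$ in $A$ has a lift $\ge c$ and is tight. A lower flow with no $1$ in $\{1,\dots,m\}\setminus A$ has a lift $\le c$ and is tight.

On $\{1,\dots,m\}$ draw an arc $j\to j'$ if the configuration has a flow with one outer entry, with $0$ in column $j$ and $1$ in column $j'$. Call $j$ \emph{initial} if a lower flow of the configuration with at least two outer entries has $1$ in column $j$. Let $A$ be the set of columns reachable from initial ones.

All lower flows are tight for this $A$. Indeed, a flow with one outer entry either has no $0$ in $A$, or has no $1$ in $\{1,\dots,m\}\setminus A$. By Lemma \ref{ineq}, some upper flow $T$ with at least two outer entries has a $0$ in $A$.

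Take a shortest path $j_1\to\dots\to j_r$ from an initial column to a column with $T_{j_r}=0$. By minimality its arcs come from distinct flows. In the flow giving $j_i\to j_{i+1}$, interchange the entries in these two columns; it remains a flow. Change $T_{j_r}$ to $1$ and call the result $T^+$. In a lower flow that makes $j_1$ initial, change the entry in column $j_1$ to $0$ and call the result $T^-$. These changes preserve $x$.

The integer vector $T^+-R$ has sum $2$, at least two positive coordinates, and some number $q$ of negative coordinates, all equal to $-1$. So its smallest positive coordinate $a$ is at most $q+1$. Replace the entries of $R$ by those of $T^+$ in that column and in $a-1$ of the negative columns. This gives a flow, and the remaining entries of $R$ and $T^+$ form another. By reflection, $[S]+[T^-]$ is also a sum of two flows. Thus $x$ is decomposable, a contradiction.
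\end{proof}

\begin{prop}\label{nocube}
For $N=4$ and $N=5$, a hole has no cube configuration.
\end{prop}
\begin{proof}
Let $T$ be a flow given by Proposition \ref{cube}. Call a column $j\le m$ \emph{triple} if $T_j$ is outer. Call the nonzero $T_j$ with $j>m$ \emph{items}, and let $i$ be their number. There are at least three triple columns and items in total.

We build a new flow from $R,S,T$. In a triple column we choose freely. In any other column $j\le m$ we take $T_j$, unless we \emph{flip} to $1-T_j$. In a column $j>m$ we take $0$, unless we \emph{use} the item. Flips and uses are called \emph{operations}. The new width is $m+i$ minus the number of operations.

Let $N=4$. A pair has an even number of odd differences, and two odd differences already give three sums. So it suffices to reach a pair of width at least $3$ with an odd difference.
\begin{itemize}
\item \emph{Two triple columns.} Every sum is attained in at least two ways without operations. Only one choice in the first column leaves an even difference there, and we avoid it.
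\item \emph{One triple column.} Here $i\ge2$. Every sum is attained with no flip and at most one item.
\item \emph{No triple column.} If some items have sum $0$, we omit them from $T$. Otherwise $T$ is $(0,0,1,1,1)$ or $(1,1,3,3,3)$, up to further zeros. These are upper and lower respectively.
\end{itemize}

Let $N=5$. By Cauchy--Davenport it suffices to reach width at least $4$, that is, to use fewer than $i$ operations.
\begin{itemize}
\item \emph{At least two triple columns.} No operation is needed, so we may assume $i=0$. Then $T$ is $(3,3,3)$ or, up to order, $(2,3,4)$. The point $[R]+[S]+[T]$ decomposes into $(3,1,0),(0,3,1),(1,0,3)$ in the first case, and into $(2,1,1),(1,3,0),(0,0,4)$ in the second.
\item \emph{One triple column.} Two operations suffice by Cauchy--Davenport, so we may assume $i=2$. One operation suffices unless all four available operations change the sum by the same amount. In that case $T$ is, up to order and reflection, the upper flow $(2,0,0,1,1)$.
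\item \emph{No triple column.} We may assume that the items are zero-sum free. By reflection, at most one of $T_1,T_2,T_3$ is $1$. If none is, the items have sum $4$. As $T$ is not upper they are $(3,3,3)$, and one item and one flip suffice. If one is, the items are $(2,2,4)$ or $(2,2,2,2)$, and an item $2$ and one flip suffice.\qedhere
\end{itemize}
\end{proof}

\subsection{The group $\Z_4$}
\begin{prop}\label{four}
For $G=\Z_4$ no hole admits a configuration.
\end{prop}
\begin{proof}
A bad pair with an odd difference has width $2$ and gives a cube configuration. So in every configuration of $x$ all differences $R_j-S_j$ are even.

Suppose first that $R$ has odd sum in some configuration. Then $R-S$ has sum $2$, so $R_j-S_j=2$ for some $j$. Apply Lemma \ref{ineq} with $c=R$ and $\pi(t)=t\bmod2$. It gives a flow $T$ such that $d=T-R$ has at least three odd coordinates. Let $d_p,d_q$ be odd with $p,q\ne j$. After swapping $R_j$ and $S_j$ if necessary, $d_j=2$ or $d_j=-d_p$. Thus $d$ has sum $0$ on one of the sets $\{p,q\}$, $\{p,q,j\}$, $\{p,j\}$. Exchanging the entries of $T$ and $R$ on this set gives a configuration with an odd difference in column $p$, a contradiction.

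So $R$ has sum $2$ in every configuration, and then badness forces $R=S$. For each flow $T$ of a configuration, the nonzero coordinates of $T-R$ are zero-sum free, since otherwise an exchange would give $R\ne S$. They have sum $2$, so they are $(2)$, $(1,1)$ or $(3,3)$. All these flows are tight for $\pi_2$ with $c=R$, contradicting Lemma \ref{ineq}.
\end{proof}

\subsection{The group $\Z_5$}
A bad pair over $\Z_5$ has width at most $3$. If the width is $3$, its differences agree up to sign, because $\{0,1\}+\{0,2\}$ already has four elements. This is a cube configuration. Therefore all configurations of $x$ have width at most $2$.

The row $(R+S)/2$ is a flow, so we may assume $S=-R$. Badness excludes $R=0$, and it excludes two nonzero coordinates that agree up to sign. So up to symmetry $R$ is $(1,2,0,\dots,0)$ or $(1,0,\dots,0)$.

\begin{prop}\label{two}
For $G=\Z_5$ a hole has no configuration of width $2$.
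\end{prop}
\begin{proof}
Write a flow as $(t\to t';O)$, where $t=T_1$ is the \emph{tail}, $t'=-T_2$ is the \emph{head}, and $O$ lists the other nonzero entries, again called items. Thus $t+\sum O=t'$. The pair supplies the tails $1,4$ and the heads $2,3$. The map
$$\rho(t\to t';O)=(3t'\to3t;\,2O)$$
is a symmetry of order four that preserves the pair. We name three of its orbits of flows with one item; $\rho$ raises the index $i\in\Z_4$ by one.
$$\begin{array}{c|cccc}
i&0&1&2&3\\\hline
\text{item}&1&2&4&3\\
K_i&1\to2&1\to3&4\to3&4\to2\\
A_i&4\to0&0\to2&1\to0&0\to3\\
B_i&2\to3&4\to1&3\to2&1\to4
\end{array}$$

\emph{Step 1: the possible flows.} Let $T=(t\to t';O)$ belong to the configuration, with $O\ne\emptyset$. Build a new flow from $R,S,T$. We count one \emph{collapse} if $t\in\{1,4\}$ and we take the tail $-t$, and one if $t'\in\{2,3\}$ and we take the head $-t'$. The new width is at most $2$, so
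\begin{equation}\label{coll}
\text{number of unused items}\le\text{number of collapses}.
\end{equation}
In particular $O$ is zero-sum free. If $t\in\{2,3\}$, the flow $t\to t$ shows that $t'=-t$ and $|O|=1$. The same follows from $t'\to t'$ if $t'\in\{1,4\}$. In these cases $T$ is some $B_i$. Any other $T$ with one item is some $K_i$ or $A_i$.

Let $|O|\ge2$. Using $\rho$, we may assume that $T$ is $1\to0$ or $1\to2$. For $1\to0$, an item $1$, $2$ or $4$ alone gives a flow without collapse. So all items are $3$, there are three of them, and the flow $K_3$ violates \eqref{coll}. For $1\to2$ with $|O|\ge3$, an item $1$, $2$ or $3$ alone gives a flow with at most one collapse. So $O=(4,4,4,4)$, and $K_2$ violates \eqref{coll}. What remains are the orbits of
$$U=(1\to2;\,2,4),\qquad V=(1\to2;\,3,3).$$

Each $B_i$ has one \emph{reversed end}: a tail in $\{2,3\}$ or a head in $\{1,4\}$. The flow $U$ arises from $B_2$ by replacing its reversed tail $3$ by the tail $1$ and an item $2$. The flow $V$ arises from $B_3$ by replacing its reversed head $4$ by the head $2$ and an item $3$. We say that $B_i$, $\rho^{i+2}U$ and $\rho^{i+1}V$ have \emph{type} $B_i$.

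\emph{Step 2: four inequalities.} Let $\langle a\rangle\in\{0,\dots,4\}$ represent $a$. With $\pi(a)=\langle-a\rangle$ and $c=(1,-2,0,\dots,0)$, inequality \eqref{gom} reads
$$\langle1-t\rangle+\langle t'-2\rangle+\sum_{a\in O}\langle-a\rangle\ge4.$$
The pair has total cost $3$. Substitution shows that the following flows are tight: all flows without items, all $K_i$, the flows $A_1,A_2,A_3,B_2,B_3,U,V$, and
$$\rho U=(1\to3;\,4,3),\qquad \rho^3V=(4\to2;\,4,4).$$
By Lemma \ref{ineq} and symmetry, for each $i$ the configuration contains $A_i$, or a flow of type $B_i$ or $B_{i+1}$.

\emph{Step 3: the decomposition.} Consider which types $B_i$ occur. Up to $\rho$, the configuration contains one of the four families on the left below. Together with the pair, each family has the same tails, heads and items as the flows on the right.
$$\begin{array}{l|l}
A_0,A_1,A_2,A_3&0\to0,\ \ 0\to0,\ \ K_0,\ K_1,\ K_2,\ K_3\\
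B_0,A_1,A_2&2\to2,\ \ 0\to0,\ \ K_0,\ K_1,\ K_2\\
B_0,B_1,A_2&2\to2,\ \ 1\to1,\ \ A_0,\ K_1,\ K_2\\
B_0,B_2&2\to2,\ \ 3\to3,\ \ K_0,\ K_2
\end{array}$$
Each reversed end lies in its own flow without items on the right. If the flow of type $B_i$ on the left has two items, we make the corresponding replacement in that flow. Every resulting flow has at most one item, so each item can stay in its original column. Hence $x$ is decomposable, a contradiction.
\end{proof}

\begin{prop}\label{five}
For $G=\Z_5$ no hole admits a configuration.
\end{prop}
\begin{proof}
We now know that all configurations of $x$ have width $1$. Let $R=-S=(1,0,\dots,0)$. For a flow $T$ of the configuration, let $O$ list its nonzero entries outside the first column, and put $t=-T_1=\sum O$. The width cannot grow. So $O$ is zero-sum free, and a proper subsequence with sum $\pm1$ must have sum $-t$ and omit exactly one term.

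Let $|O|\ge2$. If there is no such subsequence, then $O$ is $(2,2)$ or $(3,3)$. Otherwise $t=\pm1$ and the omitted term is $2t$. For $t=1$ this means that $O$ is $(2,4)$ or $(2,2,2)$, and for $t=-1$ we get the negatives.

Suppose that both signs occur in this last case. Remove a term $2$ from the first flow and a term $3$ from the second, and interchange their first entries. We get two flows, and the pair receives the entries $2$ and $3$. Its width becomes at least $2$, which is impossible.

So by symmetry every $O$ with $|O|\ge2$ is one of $(2,2)$, $(3,3)$, $(2,4)$, $(2,2,2)$. Let $\pi(a)$ be the least element of the semigroup $\{0,2,3,4,\dots\}$ congruent to $a$. It is subadditive, with values $6,2,3,4$ at $1,2,3,4$. All flows satisfy
$$\sum_{j\ge2}\pi(T_j)-\pi(-T_1)\ge0.$$
The left side vanishes on the flows of the configuration and is negative on $R$ and $S$. Hence $x\notin C_n$, a contradiction.
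\end{proof}

\begin{thm}\label{small}
The varieties $X_{\Z_4,\mathcal T}$ and $X_{\Z_5,\mathcal T}$ are projectively normal for every tree $\mathcal T$. If $G\not\cong\Z_7$ and $\mathcal T$ is not a path, then $X_{G,\mathcal T}$ is projectively normal if and only if $|G|\le5$.
\end{thm}
\begin{proof}
For claw trees the first claim follows from Lemma \ref{conf} and Propositions \ref{four} and \ref{five}. It extends to all trees by \cite[Lemma 5.1]{Mic}. The groups $\Z_2$, $\Z_2\times\Z_2$ and $\Z_3$ give normal models on all trees \cite{Vod,DV1}. By \cite{DV2}, a group of order at least six other than $\Z_7$ gives a non-normal polytope on every tree that is not a path.
\end{proof}

\section{The normalization}
\subsection{Idea of the proof}
Now $G$ is arbitrary. Put $N=|G|$. Let $D$ be the Davenport constant, the least number such that every sequence of $D$ elements of $G$ has a nonempty zero-sum subsequence. We have $2\le D\le N$. Set
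$$c_0=2(N-1)(D-1),\qquad K=2ND^2.$$
We try to subtract a vertex from a point of the cone. If only a fraction of it can be subtracted, we reach a smaller face without losing any entry. We show that this can happen at most $c_0$ times, however large $n$ is.

\subsection{Codimension of faces}
For $0\ne y\in C_n$, let $F(y)$ be the set of flows with a positive coefficient in some nonnegative representation of $y$. By averaging, one representation uses all of them. Their entries form $\supp y$.

If $v,w\in F(y)$ have the same sum on a set $J$ of columns, then exchanging their entries on $J$ gives flows $v',w'$ with $[v']+[w']=[v]+[w]$. Hence $v',w'\in F(y)$. We call this the \emph{exchange property}.

Let $E(y)$ be the space of vectors supported on $\supp y$ with all column sums zero. Let $V(y)\subseteq E(y)$ be spanned by the vectors $[v]-[w]$ with $v,w\in F(y)$. Put $c(y)=\dim E(y)/V(y)$.

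\begin{lem}\label{rank}
We have $c(y)\le c_0$.
\end{lem}
\begin{proof}
Fix $v\in F(y)$ and put $W=E(y)/V(y)$. For $w\in F(y)$, let $\xi_j(w)\in W$ be the class of the unit vector of $(j,w_j)$ minus that of $(j,v_j)$. These classes span $W$, and $\sum_j\xi_j(w)=0$.

Split the nonzero coordinates of $w-v$ into minimal zero-sum subsequences. By the exchange property, each one gives a flow of $F(y)$ that differs from $v$ in at most $D$ columns. Call such flows \emph{short}. The classes of the short flows span $W$, and those of a single short flow span a space of dimension at most $D-1$. So we can choose short flows $w_1,\dots,w_m$ with $m(D-1)\ge c(y)$ such that the spaces
$$W_i=\operatorname{span}\{\xi_j(w_l):l\le i,\ 1\le j\le n\}$$
increase strictly from $W_0=0$.

For a set $J$ of columns put $\xi_J(w)=\sum_{j\in J}\xi_j(w)$. By the exchange property, $\xi_J(w)$ depends only on $\sum_{j\in J}w_j\in G$. Since $\xi_J(v)=0$, it takes at most $N-1$ nonzero values.

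Choose $J$ uniformly at random. For each $i$, some $\xi_j(w_i)$ lies outside $W_{i-1}$. Hence $\xi_J(w_i)\notin W_{i-1}$ with probability at least $1/2$. So for some $J$ this holds for at least $m/2$ indices. The corresponding vectors are linearly independent, which gives $m/2\le N-1$.
\end{proof}

\begin{lem}\label{pull}
Let $v\in F(y)$, and suppose that $y_e\ge1$ for all entries $e$ of $v$. If $y-[v]\notin C_n$, then there is $0<\lambda<1$ such that $y'=y-\lambda[v]\in C_n$ and $c(y')>c(y)$.
\end{lem}
\begin{proof}
Take the largest $\lambda$ with $y'\in C_n$. Then $0<\lambda<1$, so $\supp y'=\supp y$. Also $F(y')\subseteq F(y)$. If $V(y')=V(y)$, then $[v]$ lies in the linear span of the flows of $F(y')$. Since $y'$ is a positive combination of all these flows, $\lambda$ could be increased.
\end{proof}

\subsection{Subtracting a vertex}
The \emph{mass} of a set of entries in a point is the sum of the corresponding coordinates.

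\begin{prop}\label{extract}
Let $x\in C_n\cap L_n$ have degree $k$. Let $B$ be a set of entries with mass at most $\mu$ in each column, and let $\Phi\subseteq B$ have total mass at most $\varphi$. Suppose that
$$k>c_0+\max\{\varphi+c_0(D-1),\ D(\mu+2N)\}.$$
Then there is a flow $v$ with $x-[v]\in C_n$ that has no entry in $\Phi$ and at most $D-1$ entries in $B$.
\end{prop}
\begin{proof}
Call an entry \emph{spoiled} for $y$ if $0<y_e<1$. Starting with $y_0=x$, we construct points $y_i\in C_n$ such that
\begin{itemize}
\item $x-y_i\in C_n$ and $\deg y_i\ge k-i$,
\item $c(y_i)\ge i$,
\item at most $i(D-1)$ entries are spoiled for $y_i$.
\end{itemize}
Let $y=y_i$. By Lemma \ref{rank}, $i\le c_0$. Call an entry \emph{low} if it is in $B$ or if $y_e<2$.

The spoiled entries and $\Phi$ together have mass less than $\deg y$, so some flow of $F(y)$ avoids them. Among such flows choose $v$ with the fewest low entries.

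Suppose that $v$ has low entries in $D$ columns. All low entries of these columns have total mass at most $D(\mu+2N)<\deg y$. So some $w\in F(y)$ has no low entry there. On a nonempty subset of these columns $v$ and $w$ have equal sums. Giving $v$ the entries of $w$ on this subset contradicts the choice of $v$. Thus $v$ has at most $D-1$ low entries.

If $y-[v]\in C_n$, we are done. Otherwise Lemma \ref{pull} gives $y_{i+1}$, and only low entries of $v$ can become spoiled. By Lemma \ref{rank} the process stops.
\end{proof}

\begin{thm}\label{claw}
For every $n$, the semigroup algebra of $C_n\cap L_n$ is generated in degree at most $2ND^2\le2|G|^3$. The ideal of relations among its minimal generators is generated in degree at most $4N^2D^2\le4|G|^4$.
\end{thm}
\begin{proof}
We have $c_0D\le K$ and $c_0+2ND\le K$. By Proposition \ref{extract} with $B=\emptyset$, a vertex can be subtracted from every point of $C_n\cap L_n$ of degree greater than $K$. This proves the first claim.

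Let $x\in C_n\cap L_n$ have degree $k>4N^2D^2$. Let $\Gamma_x$ be the graph on the Hilbert basis elements $h$ with $x-h\in C_n$, where $h$ and $h'$ are adjacent if $x-h-h'\in C_n$. It suffices to show that $\Gamma_x$ is connected. Indeed, any two monomials of multidegree $x$ are then joined by a chain in which neighbors share a variable, so their difference comes from relations of lower degree.

Let $h,h'$ be vertices of $\Gamma_x$. Put $m=c_0+2\le2ND-4$ and $B=\{e:0<x_e\le m\}$. By Proposition \ref{extract}, we subtract flows $v_1,\dots,v_m$ successively from $x-h$, and then $v_{m+1},\dots,v_{2m}$ successively from $x-h'$. At each step, $\Phi$ consists of those $e\in B$ that already lie in $x_e$ of the flows chosen so far. We may take $\mu=Nm$ and $\varphi=2m(D-1)$. The proposition applies because $3(D-1)\le ND$ and
$$K+m+c_0+ND(m+2)\le 2ND^2+2ND+2N^2D^2\le4N^2D^2.$$
As a result, each $e\in B$ lies in at most $x_e$ of the $2m$ flows.

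Consider the polytope
$$\Pi=\Bigl\{\lambda\in[0,1]^{2m}:\ \sum_i\lambda_i=m,\quad x-\sum_i\lambda_i[v_i]\in C_n\Bigr\}.$$
We claim that every point $\lambda$ of its $1$-skeleton has a coordinate equal to $1$. Suppose not, and put $y=x-\sum\lambda_i[v_i]$. Then $\supp y=\supp x$, by the choice of $B$ and of the flows. At least $m+1$ coordinates of $\lambda$ lie strictly between $0$ and $1$. The vectors $\varepsilon$ supported on these coordinates with
$$\sum_i\varepsilon_i=0,\qquad\sum_i\varepsilon_i[v_i]\in V(y)$$
form a space of dimension at least $m-c(y)\ge2$. All small vectors of this space satisfy $\lambda+\varepsilon\in\Pi$. This contradicts the choice of $\lambda$.

Thus the connected $1$-skeleton is covered by the closed sets $\{\lambda_i=1\}$. Each of them meets it, since the indicator vectors of the first and the last $m$ indices are vertices of $\Pi$. If the sets for $i\neq j$ meet in $\Pi$, then $x-[v_i]-[v_j]\in C_n$. So all $[v_i]$ lie in one component of $\Gamma_x$. It contains $h$ and $h'$, because $x-h-[v_1]$ and $x-h'-[v_{2m}]$ lie in $C_n$.
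\end{proof}

\begin{cor}\label{seven}
The conjecture of Dinu and Vodi\v{c}ka holds if and only if $P_{4110}$ is normal for $G=\Z_7$.
\end{cor}
\begin{proof}
By Theorem \ref{small} only $\Z_7$ remains. If it has a hole, then by Theorem \ref{claw} it has one of degree $k\le686$. Suppose this hole has $6(k-1)$ nonconstant columns. Split them into $k-1$ groups of six. Arrange the entries in $k$ rows so that rows $i$ and $i+1$ differ throughout the $i$-th group. By Cauchy--Davenport, swaps in the successive groups make rows $1,\dots,k-1$ flows, and then the last row is a flow too. So there are fewer than $6\cdot685=4110$ nonconstant columns. Constant columns can be translated to $0$ and then deleted or added.
\end{proof}

\subsection{Arbitrary trees}
\begin{lem}\label{gadget}
Let $k\ge9$ be divisible by $3$, and let $G=\Z_p$ with $p>k^3$ prime. There is a point $y\in C_3\cap L_3$ of degree $k$ with coordinates in $\{0,1\}$ and with the following properties. Exactly $2k$ flows are supported on $\supp y$. They are linearly independent, and $y$ is half their sum. In any integral linear combination of them, the coefficients are all in $\Z$ or all in $\frac12+\Z$.
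\end{lem}
\begin{proof}
Take the prism over a cycle of length $k/3$, and replace each vertex by a triangle. The resulting cubic graph $\Gamma$ has $2k$ vertices and is $3$-edge-connected. Fix a proper $3$-edge-coloring. Consider the space of maps $f:E(\Gamma)\to\Z_p$ with sum $0$ at each vertex.

Let $e_1,e_2,e_3$ be edges of different colors with no vertex common to all three. We claim that $f(e_1)+f(e_2)+f(e_3)$ is not identically zero. Otherwise there are $a_u\in\Z_p$ such that $a_u+a_v$ is $1$ on these three edges $uv$ and $0$ on all others.

After deleting the three edges, every component contains a triangle. This is clear if the graph stays connected, as there are at least six disjoint triangles. If not, the edges form a cut, which splits at most one triangle. A side without a whole triangle then has one vertex, which we excluded, or two vertices, which gives a cut of size four. Since $p$ is odd, it follows that all $a_u=0$, a contradiction.

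There are fewer than $p$ such triples, so some $f$ gives a nonzero sum on all of them. This $f$ is injective on each color class. Let column $j$ of $y$ consist of the values of $f$ on color $j$. The flows supported on $\supp y$ correspond to the vertices of $\Gamma$, and $y$ is half their sum. It lies in $L_3$ because $p$ is odd. A combination with coefficients $\lambda_u$ has coordinates $\lambda_u+\lambda_v$ for the edges $uv$. The remaining claims follow because $\Gamma$ is connected and contains a triangle.
\end{proof}

\begin{thm}\label{trees}
Consider the normalization of the coordinate ring of $X_{G,\mathcal T}$.
\begin{itemize}
\item[a)] If $\mathcal T$ has $\nu$ inner vertices, it is generated in degree at most $K\nu\le2|G|^3\nu$.
\item[b)] For $G=\Z_p$ with $p>729$ prime and $\mathcal T$ the tripod, it has a minimal generator of degree at least $p^{1/3}-3$.
\item[c)] For the same groups and every $m\ge8$, there is a trivalent tree with $3m$ inner vertices for which it has a minimal generator of degree at least $m$.
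\end{itemize}
\end{thm}
\begin{proof}
a) Let $x$ be a lattice point of the cone, of degree $k>K\nu$. At each inner vertex we can subtract $k-K$ flows from the restriction of $x$. We glue these families along the edges, one edge at a time. Suppose two families have at least $k-a$ and $k-b$ members. Their values on the common edge are submultisets of one multiset of size $k$, so at least $k-a-b$ pairs can be matched. In the end we obtain a flow on $\mathcal T$ that can be subtracted from $x$.

b) In a summand of the point $y$ of Lemma \ref{gadget}, all coefficients lie in $[0,\frac12]$. So the summand is $0$ or $y$. Take the largest admissible $k$.

c) Take a path $u_1,\dots,u_m$ with an extra leaf at each end. Join $u_t$ to a vertex $u_t'$ with one leaf, and join $u_t'$ to a vertex $u_t''$ with two leaves. Denote the values along the path by $z_0,\dots,z_m$, the value on $u_tu_t'$ by $s_t$, and the value on $u_t'u_t''$ by $h_t$. Choose signs so that $z_t=z_{t-1}+s_t$ and the leaf at $u_t'$ has value $h_t+s_t$.

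Let $y$ be given by Lemma \ref{gadget} with $k=9$, and let $w$ be one of its flows. Let $a,b\ne w_1$ be two values in the first column of $y$. We define a point $x$ of degree $m+1$ by its restrictions.
\begin{itemize}
\item At $u_t''$ it is $y+(m-8)[w]$, where the first column corresponds to $h_t$.
\item At $u_t'$, the two units with $h_t\in\{a,b\}$ have $s_t=1$. All others have $s_t=0$.
\item The value $z_t$ is $0$, $1$, $2$ with multiplicities $m-t$, $1$, $t$. At $u_t$ one unit moves from $0$ to $1$, one moves from $1$ to $2$, and the others stay.
\end{itemize}
This is a lattice point of the cone. Its representation at each inner vertex is unique. At $u_t''$ this is linear independence. At $u_t'$ and $u_t$, the masses moved from $g$ to $g+1$ are determined up to a common constant, and their total is $2$.

Write $x$ as a sum of Hilbert basis elements. By Lemma \ref{gadget}, exactly one summand $x_t$ has half-integral coefficients at $u_t''$, and all others use only $w$ there. Hence $x_t$ contains both units with $s_t=1$, and so both moves at $u_t$. For $t<m$, the only unit with $z_t=1$ therefore belongs to both $x_t$ and $x_{t+1}$. So all $x_t$ are the same summand. It contains all $m$ moves from $1$ to $2$, and its degree is at least $m$.
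\end{proof}

\end{document}
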